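\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\oR}{\overline{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{d_{\mathcal B}}
\newcommand{\dM}{d_{\mathcal M}}
\newcommand{\dP}{d_{\mathcal P}}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\dE}{d_{\mathcal E}}
\newcommand{\dI}{d_{\mathcal I}}

\title{Between the Matching Distance and the Interleaving Distance\\ in Near-Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interleaving distance $\dI$ of multi-parameter persistence modules is NP-hard to compute.
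Its standard substitute is a lower bound, the matching distance $\dM$.
For two parameters and $n$ generators and relations, the best published exact algorithm for $\dM$ takes $\tilde O(n^5)$ time.
We show that a lower bound that is at least as good, up to a constant factor, can be found in $\tilde O(n^3)$ time.
More generally, for any fixed number $d\geq 2$ of parameters and $0<\eta\leq 1$, we compute a number $\lambda$ with $\dM/(3+\eta)\leq\lambda\leq\dI$ in deterministic time $\tilde O(n^{2d-1}/\eta)$.
The first inequality still holds if the lines in the definition of $\dM$ are replaced by arbitrary monotone paths, although the resulting distance is NP-hard to approximate within a factor $n^{1-\eta}$.
The algorithm computes no barcodes and no matchings; it looks for a negative cycle in a graph weighted by ranks.
The same idea gives a new stable pseudometric on rank invariants, which is at least $\dM/3$ and can exceed $\dM$ by a factor $\Omega(n)$.
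Finally, we show that over infinite fields the exponent $2d-1$ is optimal for algorithms that only query ranks.
\end{abstract}

\section{Introduction}

\emph{Persistent homology} describes a data set by the way its homology changes with a scale parameter.
With one parameter, the description is a \emph{barcode}.
Barcodes are compared by the \emph{bottleneck distance}, which is stable~\cite{ceh} and cheap to compute.

Many applications call for several parameters, such as scale and density.
The homology is then a \emph{multi-parameter persistence module}, and there is no barcode~\cite{cz}.
The natural distance on these modules is the \emph{interleaving distance} $\dI$, which over prime fields is the largest stable distance~\cite{lesnick}.
Already for two parameters, it is NP-hard to approximate within any factor below $3$~\cite{bbk}.

One therefore works with computable lower bounds on $\dI$.
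The standard one is the \emph{matching distance} $\dM$~\cite{cerri,landi}, the supremum of the bottleneck distances between the restrictions of the modules to lines of positive slope.
For two parameters, Kerber, Lesnick and Oudot~\cite{klo} gave the first exact polynomial-time algorithm.
Bjerkevik and Kerber~\cite{bk} reduced the expected running time to $O(n^5\log^3n)$, where $n$ is the number of generators and relations.
Their algorithm traverses an arrangement with up to $n^4$ cells in the space of lines, and the extension they conjecture for $d$ parameters has up to $n^{4d-4}$ cells.

The purpose of the matching distance is to tell modules apart while staying below $\dI$.
Any number between $\dM$ and $\dI$ serves this purpose at least as well.
We ask how fast such a number can be found if a constant factor may be lost.

\paragraph{Contribution.}
We compute a number $\lambda$ with
\[\frac{\dM}{3+\eta}\;\leq\;\lambda\;\leq\;\dI\]
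in deterministic time $\tilde O(n^{2d-1}/\eta)$, for any fixed $d\geq2$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
Here $\tilde O$ hides logarithmic factors.
For two parameters this is near-cubic, like the textbook algorithm for a single barcode, and it is less than the number of cells in the arrangement of~\cite{bk}.
The running time does not depend on the spread of the coordinates.
The following results underlie and complement this bound.

\begin{itemize}
\item We define the \emph{splitting distance} $\dS$, a pseudometric that depends only on rank invariants.
Let $\dE$ be the erosion distance, and let $\dP\geq\dM$ be the supremum of the bottleneck distances along \emph{all} monotone paths.
We prove that
\[\max\{\dE,\ \dP/3\}\leq\dS\leq\dI\]
for any number of parameters (Theorem~\ref{thm:metric}).
The number $\lambda$ satisfies $\dS\leq(1+\eta)\lambda$.

\item The splitting distance itself is computed by negative cycle detection.
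On a grid of side $m$, we find it up to the mesh size in time $\tilde O(n^{2d-1}+m^{2d})$ (Theorem~\ref{thm:grid}).
The second term is the size of the table of ranks.

\item The distance $\dP$ is NP-hard to approximate within $n^{1-\eta}$, already for two parameters (Theorem~\ref{thm:hard}).
So, up to the factor $3+\eta$, the number $\lambda$ lies between two NP-hard quantities.
This is reminiscent of the Lov\'asz number, which lies between the clique number and the chromatic number~\cite{knuth}.
The same construction shows that $\lambda$ and $\dS$ can exceed $\dM$ by a factor $\Omega(n)$.

\item Over an infinite field, an algorithm that only queries ranks needs $\Omega(n^{2d-1})$ queries to give our guarantee with any constant (Proposition~\ref{prop:queries}).
\end{itemize}

We stress that we do not compute or approximate $\dM$ itself.
Also, unlike $\dS$, the number $\lambda$ is not claimed to satisfy the triangle inequality.
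On any finite collection of modules, this can be repaired without weakening the bounds (Corollary~\ref{cor:main}).

\paragraph{Motivation and Related work.}
A distance for data analysis should be stable, discriminative and computable.
In the inequalities above, the upper bound expresses stability and the lower bound expresses discriminative power.

Another exact method for $\dM$ with two parameters is given in~\cite{bapat}.
The matching distance can also be approximated by subdividing the space of lines~\cite{biasotti,kn}, at a cost that grows with the ratio of the diameter of the input to the error.
Sun, Corbet and Marr~\cite{scm} propose to use paths instead of lines, and $\dP$ is a version of their path distance.
The erosion distance~\cite{patel,puuska} compares rank invariants one value at a time.
Botnan, Oppermann, Oudot and Scoccola~\cite{boos} compare signed barcodes by a bottleneck matching.
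Their dissimilarity is stable with constant $(2d-1)^2$ and fails the triangle inequality, and they prove that no nontrivial stable distance that is ``balanced'' in their sense satisfies it.

Several of our ingredients have precedents.
Ranks of maps from one module to the other appear in the box lemma of Cohen-Steiner, Edelsbrunner and Harer~\cite{ceh}, and the image of such a map is the basis of the induced matchings of Bauer and Lesnick~\cite{bl}.
Replacing a planar flow by a potential is a classical device~\cite{mn}, and so is verifying Hall's condition on unions of grid squares~\cite{laczkovich}.
The new step is to treat the mixed ranks as unknowns, for all pairs of parameter values at once.

For two parameters, the rank invariant can be tabulated in $O(n^4)$ time~\cite{blo}, and Clause et al.~\cite{cdmw} state a cubic bound for their meta-rank of a bifiltration.
We need rank queries for presentations with any number of parameters, and we include a self-contained construction as a tool.
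It uses the freeness of kernels in two parameters, as does the algorithm of Lesnick and Wright~\cite{lw}.

\section{Extended overview of our approach}

This section is informal, and the later sections do not depend on it.

\paragraph{Ranks instead of matchings.}
An $\eps$-interleaving of $M$ and $N$ gives maps $M_p\to N_q$ whenever $q$ exceeds $p$ by $\eps$ in every coordinate.
Let $h(p,q)$ be the rank of this map.
When $p$ increases, the change in $h$ is bounded on both sides by ranks of $M$.
When $q$ increases, it is bounded on both sides by ranks of $N$.
We forget the interleaving and ask only for a function $h$ that obeys these bounds.
Each bound involves the difference of two unknowns, so a solution exists exactly when a certain directed graph has no negative cycle.

\paragraph{Why the inequalities suffice.}
Fix a monotone path and a set of bars of $M$ along it.
Cover the corresponding points of the persistence diagram by grid squares of side $2\eps$.
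Adding up our inequalities around the boundary of this region shows that $N$ has at least as many bars in a slightly larger region.
This is Hall's condition for a matching of cost $3\eps$.
One function $h$ thus works for all paths, and the algorithm never has to choose a path.

\paragraph{A pseudometric.}
It is not clear how to compose two such functions.
However, the argument above uses only a weaker property: the difference of the two shifted rank invariants is the sum of a function monotone in $p$ and a function monotone in $q$.
Decompositions of this kind can simply be added.
This gives the triangle inequality for the splitting distance.

\paragraph{Shrinking the system.}
The function $h$ has $O(n^{2d})$ relevant values, one for each point of a $2d$-dimensional grid.
In a box of this grid in which no bar is born and dies, the inequalities determine $h$ up to a constant.
Any monotone path carries at most $n$ bars, and this makes most boxes empty.
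After rounding the input, a quadtree reduces the system to $O(n^{2d-1}/\eta)$ inequalities.
A binary search over $\eps$ completes the algorithm.

\section{Persistence modules and distances}

\paragraph{Persistence modules}
Fix a field $F$ and an integer $d\geq2$.
Hidden constants may depend on $d$.
Let $\oR=[-\infty,\infty]$, and order $\oR^d$ coordinatewise.
A scalar used as a point stands for the point with all coordinates equal to it.
Thus $p+t$ is a diagonal shift of $p$, and $\pm\infty$ are the extreme points of $\oR^d$.

A \emph{presentation} is a finite matrix $A$ over $F$ together with a \emph{grade} in $\R^d$ for each row and each column.
The rows are called \emph{generators} and the columns \emph{relations}.
We require $\gr(g)\leq\gr(c)$ whenever $A_{g,c}\neq0$.
For $p\in\oR^d$, let $G_p$ be the span of the unit vectors of the generators of grade at most $p$, and let $R_p$ be the span of the columns of grade at most $p$.
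The presented \emph{module} $M$ consists of the spaces $M_p=G_p/R_p$ and the maps $M_p\to M_q$ induced by inclusion for $p\leq q$.

Our input is a pair of presentations of modules $M$ and $N$ with $n$ generators and relations in total.
Field operations have unit cost, as do arithmetic, comparisons and rounding on coordinates.

\paragraph{Ranks}
For all $p,q\in\oR^d$, let
\[r_M(p,q)=\dim(G_p+R_q)-\dim R_q .\]
For $p\leq q$, this is the rank of $M_p\to M_q$, and these values form the \emph{rank invariant}.
For $p\leq\tilde p$ and $q\leq\tilde q$, let
\[\mu_M([p,\tilde p]\times[q,\tilde q])=r_M(\tilde p,q)-r_M(p,q)-r_M(\tilde p,\tilde q)+r_M(p,\tilde q).\]

\begin{lemma}\label{lem:mu}
The function $\mu_M$ takes values in $\{0,\dots,n\}$.
It is additive when either interval is split at an intermediate point, and it is monotone under inclusion.
\end{lemma}
\begin{proof}
The difference $r_M(\tilde p,q)-r_M(p,q)$ is the dimension of $(G_{\tilde p}+R_q)/(G_p+R_q)$.
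It lies between $0$ and $n$ and is nonincreasing in $q$, which gives the first claim.
Additivity is immediate, and monotonicity follows from the first two claims.
\end{proof}

The \emph{erosion distance} $\dE(M,N)$ is the infimum of the $\eps\geq0$ such that, for all $p\leq q$,
\begin{equation}\label{eq:erosion}
r_M(p-\eps,q+\eps)\leq r_N(p,q)\quad\text{and}\quad r_N(p-\eps,q+\eps)\leq r_M(p,q).
\end{equation}

\paragraph{The interleaving distance}
An \emph{$\eps$-interleaving} consists of natural maps $f\colon M_p\to N_{p+\eps}$ and $f'\colon N_p\to M_{p+\eps}$ whose two composites are the structure maps of $M$ and $N$.
The infimum of the $\eps\geq0$ for which one exists is $\dI(M,N)$.

Lifting $f$ and $f'$ to the generators, an interleaving is a pair of matrices $B,B'$ with
\[BG^M_p\subseteq G^N_{p+\eps},\qquad BR^M_p\subseteq R^N_{p+\eps},\qquad (B'B-I)G^M_p\subseteq R^M_{p+2\eps},\]
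and the same with the roles of $M$ and $N$ exchanged.
It suffices to check these conditions when $p$ is a grade, and they then hold for all $p\in\oR^d$.
They depend on $\eps$ only through comparisons $x\leq y+\eps$ and $x\leq y+2\eps$ between coordinates of grades.
This gives the following known fact~\cite[Sec.~6]{lesnick}.

\begin{lemma}\label{lem:candidates}
If $\dI(M,N)$ is finite, then it is attained, and it equals $|x-y|$ or $|x-y|/2$ for some coordinates $x,y$ of grades.
\end{lemma}

For $\delta>0$, let $M^{(\delta)}$ arise from $M$ by rounding all coordinates of grades up to multiples of $\delta$.
Then $M^{(\delta)}_p=M_{\delta\lfloor p/\delta\rfloor}$, so $\dI(M,M^{(\delta)})\leq\delta$.
If $\eps$ is a multiple of $\delta$, an $\eps$-interleaving of $M$ and $N$ induces one of $M^{(\delta)}$ and $N^{(\delta)}$.

\paragraph{The matching distance and the path distance}
A \emph{path} is a continuous map $\gamma\colon\R\to\R^d$ with $\gamma(s)+t\leq\gamma(s+t)$ for all $s$ and all $t\geq0$.
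The spaces $M_{\gamma(s)}$ form a finitely presented $1$-parameter module $M^\gamma$, whose barcode consists of bars $[b,e)$ with $e\leq\infty$.
For $s\leq\tilde s\leq t\leq\tilde t$, the number of bars with $(b,e)\in(s,\tilde s]\times(t,\tilde t]$ is
\begin{equation}\label{eq:count}
\mu_M([\gamma(s),\gamma(\tilde s)]\times[\gamma(t),\gamma(\tilde t)]).
\end{equation}
The bottleneck distance $\dB$ is the least $\lambda$ for which there is a partial matching of two barcodes in which the endpoints of matched bars differ by at most $\lambda$ and unmatched bars have length at most $2\lambda$.

\begin{definition}
The \emph{path distance} $\dP(M,N)$ is the supremum of $\dB(M^\gamma,N^\gamma)$ over all paths $\gamma$.
The \emph{matching distance} $\dM(M,N)$ is the supremum over the lines $\gamma(s)=sv+w$ with $\min_iv_i=1$.
\end{definition}

For $d=2$, this is the matching distance of~\cite{klo,bk}.
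Clearly $\dM\leq\dP$.

\paragraph{Difference constraints}
A system of inequalities $x_u-x_v\leq w_{uv}$ is solvable if and only if the directed graph with edge weights $w_{uv}$ has no negative cycle.
Near-linear algorithms for this problem go back to~\cite{bnw}.
We use the deterministic one of Haeupler, Jiang and Saranurak; see also~\cite{li}.

\begin{theorem}[\cite{hjs}]\label{thm:sssp}
Given a directed graph with $s$ vertices and edges and integer weights in $[-W,W]$, one can compute the distances from a source or find a negative cycle in deterministic time $\tilde O(s)\log(sW)$.
\end{theorem}

\section{The splitting distance}

\paragraph{Splittings}
Fix $\eps\geq0$.
A \emph{signed point} is a pair $P=(p,\sigma)$ with $p\in\oR^d$ and $\sigma\in\{-1,1\}$.
We write $p'=p+\sigma\eps$, and likewise $q'=q+\tau\eps$ for $Q=(q,\tau)$.
We put $P\leq\tilde P$ if $p\leq\tilde p$ and $p'\leq\tilde p'$.
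Let $D_\eps$ be the set of pairs $(P,Q)$ with $p+\eps\leq q'$ and $p'+\eps\leq q$, or equivalently
\begin{equation}\label{eq:domain}
p+(1-\tau)\eps\leq q\quad\text{and}\quad p+(1+\sigma)\eps\leq q .
\end{equation}
On $D_\eps$ we have $p\leq q$ and $p'\leq q'$.
Decreasing $P$ or increasing $Q$ does not leave $D_\eps$.

\begin{definition}
An \emph{$\eps$-splitting} of $(M,N)$ is a pair of functions $\psi,\phi\colon D_\eps\to\R$ such that
\begin{itemize}
\item[(S1)] $r_M(p,q)-r_N(p',q')=\psi(P,Q)+\phi(P,Q)$;
\item[(S2)] for fixed $Q=(q,\tau)$, the function $\tau\psi(\cdot,Q)$ is nonnegative and nondecreasing;
\item[(S3)] for fixed $P=(p,\sigma)$, the function $\sigma\phi(P,\cdot)$ is nonpositive and nondecreasing.
\end{itemize}
The \emph{splitting distance} $\dS(M,N)$ is the infimum of the $\eps$ for which an $\eps$-splitting exists.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{itemize}
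\item[(i)] If $(M,N)$ has an $\eps$-splitting, then so does $(N,M)$, and \eqref{eq:erosion} holds.
\item[(ii)] If $(M,N)$ has an $\eps_1$-splitting and $(N,L)$ has an $\eps_2$-splitting, then $(M,L)$ has an $(\eps_1+\eps_2)$-splitting.
\item[(iii)] A $0$-splitting exists if and only if $M$ and $N$ have the same rank invariant.
\end{itemize}
\end{lemma}
\begin{proof}
(i): The map $(p,\sigma)\mapsto(p',-\sigma)$ preserves the order and $D_\eps$.
Composing with it and negating $\psi$ and $\phi$ gives a splitting of $(N,M)$.
At $P=(p-\eps,1)$ and $Q=(q+\eps,-1)$, both $\psi$ and $\phi$ are nonpositive.
This is the first inequality of \eqref{eq:erosion}, and the second follows by symmetry.

(ii): Let $\eps=\eps_1+\eps_2$.
For $P=(p,\sigma)$, let $P_1=(p,\sigma)$ and $P_2=(p+\sigma\eps_1,\sigma)$, regarded as signed points for $\eps_1$ and $\eps_2$, respectively.
Since $p+\sigma\eps_1$ is a fixed convex combination of $p$ and $p+\sigma\eps$, both assignments preserve the order.
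If $(P,Q)\in D_\eps$, then $(P_1,Q_1)\in D_{\eps_1}$ by \eqref{eq:domain}.
Also $(P_2,Q_2)\in D_{\eps_2}$, because $\sigma-\tau$ is at most $1-\tau$ and at most $1+\sigma$.
Put $\psi(P,Q)=\psi_1(P_1,Q_1)+\psi_2(P_2,Q_2)$, and define $\phi$ in the same way.
The ranks of $N$ cancel in (S1), and (S2) and (S3) are preserved by sums.

(iii): Use (i) for one direction and $\psi=\phi=0$ for the other.
\end{proof}

\paragraph{Formal interleavings}
The next notion lies between interleavings and splittings.
It is the one that our main algorithm tests.

\begin{definition}
A \emph{formal $\eps$-interleaving} of $(M,N)$ is a real function $h$ on the pairs $(p,q)\in\oR^d\times\oR^d$ with $p+\eps\leq q$ such that
\begin{align}
r_M(\tilde p,q+\eps)-r_M(p,q+\eps)&\leq h(\tilde p,q)-h(p,q)\leq r_M(\tilde p,q-\eps)-r_M(p,q-\eps),\tag{F1}\\
r_N(p-\eps,q)-r_N(p-\eps,\tilde q)&\leq h(p,q)-h(p,\tilde q)\leq r_N(p+\eps,q)-r_N(p+\eps,\tilde q)\tag{F2}
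\end{align}
for all $p\leq\tilde p$ and $q\leq\tilde q$ for which the middle term is defined.
In addition, we require for all $p$ that
\begin{equation}
r_N(p-\eps,\infty)\leq r_M(p,\infty)\leq r_N(p+\eps,\infty).\tag{F3}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:formal}
An $\eps$-interleaving gives a formal $\eps$-interleaving, and a formal $\eps$-interleaving gives an $\eps$-splitting.
\end{lemma}
\begin{proof}
Given an interleaving $(f,f')$, let $h(p,q)$ be the rank of $M_p\to N_{p+\eps}\to N_q$.
Let $U\subseteq\tilde U$ be the images of $M_p$ and $M_{\tilde p}$ in $M_{q-\eps}$.
From right to left, the terms of (F1) are the values of $\dim\tilde U-\dim U$ initially, after applying $f$, and after applying $f'$ as well.
A linear map cannot increase this difference, so (F1) holds.

Next, let $U_1\subseteq U_2\subseteq U_3$ be the images of $N_{p-\eps}$, $M_p$ and $N_{p+\eps}$ in $N_q$.
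The terms of (F2) are the dimensions of their intersections with the kernel of $N_q\to N_{\tilde q}$.
For $q=\infty$, the terms of (F3) are the dimensions of $U_1,U_2,U_3$, since $f$ is an isomorphism at $\infty$.

Now let $h$ be any formal interleaving.
By (F2), $h(-\infty,\cdot)$ is constant, and we may assume that it is zero.
Then (F1) gives $h(p,\infty)=r_M(p,\infty)$.
Put
\[\psi(P,Q)=r_M(p,q)-h(p,q'),\qquad\phi(P,Q)=h(p,q')-r_N(p',q').\]
By (F1) at $q'$, the function $\tau\psi$ is nondecreasing in $p$, and it vanishes at $p=-\infty$.
By (F2), the function $\sigma\phi$ is nondecreasing in $q'$, and by (F3) it is nonpositive at $q'=\infty$.
\end{proof}

In particular, $(N,N)$ has an $\eps$-splitting for every $\eps\geq0$.
By Lemma~\ref{lem:basic}\,(ii), the existence of an $\eps$-splitting of $(M,N)$ is therefore monotone in $\eps$.

\paragraph{From splittings to matchings}

\begin{lemma}\label{lem:hall}
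If $\eps>0$ and $(M,N)$ has an $\eps$-splitting, then $\dB(M^\gamma,N^\gamma)\leq3\eps$ for every path $\gamma$.
\end{lemma}
\begin{proof}
By \eqref{eq:erosion},
\[r_M(\gamma(s),\infty)\leq r_N(\gamma(s)+\eps,\infty)\leq r_N(\gamma(s+\eps),\infty),\]
and the same holds with $M$ and $N$ exchanged.
The outer terms count infinite bars born by time $s$ and by time $s+\eps$.
So matching the infinite bars in sorted order costs at most $\eps$.

Call a finite bar \emph{long} if its length exceeds $6\eps$.
Call two finite bars \emph{adjacent} if their corresponding endpoints differ by at most $3\eps$.
We claim that every set $S$ of long bars of $M^\gamma$ is adjacent to at least $|S|$ bars of $N^\gamma$.
By Hall's theorem, some matching of adjacent bars then covers the long bars of $M^\gamma$.
By symmetry, another one covers the long bars of $N^\gamma$.
By the Mendelsohn--Dulmage theorem~\cite{md}, a single matching covers both sets, and the lemma follows.

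To prove the claim, let $V$ be the set of $(i,j)\in\mathbb Z^2$ such that some bar $[b,e)\in S$ satisfies
\[(b,e)\in(2i\eps,(2i+2)\eps]\times(2j\eps,(2j+2)\eps].\]
As the bars are long, $j\geq i+2$ for all $(i,j)\in V$.
Let $c_i=\gamma(2i\eps)$, and define signed points $Z_{2i}=(c_i,-1)$ and $Z_{2i+1}=(c_i,1)$.
The sequence $(Z_u)$ is nondecreasing, since
\begin{equation}\label{eq:chain}
c_i-\eps\ \leq\ c_i+\eps\ \leq\ \gamma((2i+1)\eps)\ \leq\ c_{i+1}-\eps .
\end{equation}
Let $W$ be the union of the rectangles $[2i,2i+3]\times[2j,2j+3]$ for $(i,j)\in V$.
For each integer point $(u,v)\in W$ we have $(Z_u,Z_v)\in D_\eps$, because $c_{i+1}+2\eps\leq c_j$.
So we may regard the four terms of (S1) as functions of $(u,v)$.
For such a function $\Phi$, let $\Phi(W)$ be the sum of
\[\Phi(u+1,v)-\Phi(u,v)-\Phi(u+1,v+1)+\Phi(u,v+1)\]
over all unit cells $[u,u+1]\times[v,v+1]\subseteq W$.

A maximal vertical run of cells in $W$ starts at an even height $v_0$ and ends at an odd height $v_1$.
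Its contribution to $\psi(W)$ telescopes to
\[\big(\psi(u+1,v_0)-\psi(u,v_0)\big)-\big(\psi(u+1,v_1)-\psi(u,v_1)\big).\]
Since $Z_{v_0}$ has sign $-1$ and $Z_{v_1}$ has sign $1$, this is nonpositive by (S2).
Likewise, a maximal horizontal run goes from an even $u_0$ to an odd $u_1$, and its contribution to $\phi(W)$ is
\[\big(\phi(u_1,v)-\phi(u_1,v+1)\big)-\big(\phi(u_0,v)-\phi(u_0,v+1)\big).\]
This is nonpositive by (S3).
Hence (S1) gives $r_M(W)\leq r_N(W)$.

Every cell contributes a value of $\mu_M$ to $r_M(W)$, and these values are nonnegative.
The cell $[2i+1,2i+2]\times[2j+1,2j+2]$ contributes $\mu_M([c_i,c_{i+1}]\times[c_j,c_{j+1}])$.
So $r_M(W)\geq|S|$ by \eqref{eq:count}.

On the other side, $r_N$ is evaluated on the chain of the points $c_i\pm\eps$.
By \eqref{eq:chain}, we can refine this chain by the points $\gamma((2i+1)\eps)$.
The range $[2i,2i+3]$ corresponds to the part from $c_i-\eps$ to $c_{i+1}+\eps$, which lies between $\gamma((2i-1)\eps)$ and $\gamma((2i+3)\eps)$.
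By Lemma~\ref{lem:mu} and \eqref{eq:count}, $r_N(W)$ is at most the number of bars of $N^\gamma$ in
\[\bigcup_{(i,j)\in V}((2i-1)\eps,(2i+3)\eps]\times((2j-1)\eps,(2j+3)\eps].\]
Here \eqref{eq:count} applies because $2i+3\leq2j-1$.
Each of these bars is adjacent to a bar of $S$, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:metric}
The splitting distance is an extended pseudometric that depends only on the rank invariants, and
\[\max\{\dE,\ \dP/3\}\leq\dS\leq\dI .\]
\end{theorem}
\begin{proof}
A splitting involves only ranks $r(p,q)$ with $p\leq q$.
Lemma~\ref{lem:basic} gives the axioms of a pseudometric and the bound on $\dE$.
Lemma~\ref{lem:hall} gives the bound on $\dP$, and Lemma~\ref{lem:formal} gives $\dS\leq\dI$.
\end{proof}

\section{Deciding if a formal interleaving exists}

\paragraph{Rank queries}

\begin{lemma}\label{lem:oracle}
After $O(n^{2d-1}\log n)$ preprocessing time, any value $r_M(p,q)$ can be found in $O(\log n)$ time.
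\end{lemma}
\begin{proof}
The value depends only on the set of generators below $p$ and the set of relations below $q$.
Sort the generators along each axis, breaking ties arbitrarily, and replace their coordinates by their positions.
Do the same for the relations.
Binary search turns any query into one with $p,q\in\{0,\dots,n\}^d$.

Let $K(p,q)$ be the space of vectors $v$, supported on the relations of grade at most $q$, with $Av\in G_p$.
That is, $v$ is annihilated by all rows $g$ with $\gr(g)\not\leq p$.
Since $\dim(G_p\cap R_q)=\dim K(p,q)-\dim K(0,q)$, we have
\[r_M(p,q)=\dim G_p-\dim K(p,q)+\dim K(0,q).\]
We tabulate $\dim G_p$ in $O(n^{d+1})$ time.
We treat each of the $O(n^{d-2})$ choices of $q_3,\dots,q_d$ separately, and from now on we regard $q$ and the grades of the relations as points in the plane.

A \emph{graded basis} of a family of spaces $K_q$ is a list of independent vectors with grades in the plane, such that those of grade at most $q$ span $K_q$.
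Given a graded basis and a linear form $\ell$, we obtain a graded basis of $K_q\cap\ker\ell$ as follows.
Keep the basis vectors on which $\ell$ vanishes, and scale the others so that $\ell=1$.
Among the latter, choose one vector for each minimal grade, and call these $w_1,\dots,w_s$ from left to right.
Replace every other scaled vector $v$ by $v-w_i$, with the grade of $v$, where $\gr(w_i)\leq\gr(v)$.
Replace $w_1,\dots,w_s$ by the differences $w_i-w_{i+1}$, graded by the join of $\gr(w_i)$ and $\gr(w_{i+1})$.

The new vectors are independent, and those of grade at most $q$ lie in $K_q\cap\ker\ell$.
The $w_i$ of grade at most $q$ have consecutive indices.
If there are none, then $\ell$ vanishes on $K_q$ and nothing changes at $q$.
Otherwise, both the dimension and the number of vectors drop by exactly one.
So we have a graded basis.
The step takes $O(n)$ vector operations and $O(n\log n)$ time for sorting.

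We now recurse over dyadic cubes $[a,\tilde a]$ of values of $p$.
Call a row $g$ \emph{open} if $\gr(g)\leq\tilde a$ and $\gr(g)\not\leq a$.
A cube of side $t$ has at most $dt$ open rows.
For each cube we hold a graded basis of $K(\tilde a,\cdot)$, but of each vector we store only its grade and the values of the open rows on it.
At the root, which is a cube of side $O(n)$ containing all grades, the unit vectors form such a basis.
To pass to a child, we apply the step above to at most $dt$ open rows and discard the rows that are no longer open.
This takes $O(nt^2+nt\log n)$ time.
Summing over all cubes gives
\[\sum_{t=1,2,4,\dots}O\big((n/t)^d(nt^2+nt\log n)\big)=O(n^{d+1}\log n).\]
At a leaf $p$, the dimension of $K(p,q)$ is the number of basis grades below $q$.
We store the grades in a planar dominance counting structure, with $O(n\log n)$ construction time and $O(\log n)$ query time~\cite{chazelle}.
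\end{proof}

\paragraph{A finite grid}
In the rest of this section, all grades have integer coordinates and $\eps=k$ is a nonnegative integer.
For each axis $i$, let $T_i$ contain $x-k$, $x$ and $x+k$ for every $i$-th coordinate $x$ of a grade.
Adding further integers, we may assume that all $T_i$ have the same size $m=O(n)$, a power of two.
Let
\[X=\prod_i(T_i\cup\{-\infty\}),\qquad Y=\prod_i((T_i-1)\cup\{\infty\}).\]
Indexing each factor in increasing order identifies $X\times Y$ with the grid $\{0,\dots,m\}^{2d}$.
A grid point $(p,q)$ is \emph{valid} if $p+k\leq q$.
An \emph{edge} joins two valid points that are neighbors in the grid.
The \emph{grid system} consists of the inequalities (F1) or (F2) for the endpoints of each edge.

\begin{lemma}\label{lem:finite}
A formal $k$-interleaving exists if and only if the grid system is solvable and (F3) holds for all $p\in X$.
\end{lemma}
\begin{proof}
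One direction is restriction.
For the other, let $h_0$ solve the grid system.
Summing along monotone sequences of edges gives (F1) and (F2) for all valid grid points.
Let $\alpha(p)$ be the largest point of $X$ below $p$, and let $\beta(q)$ be the least point of $Y$ above $\lfloor q\rfloor$.
Both maps are monotone, and $p+k\leq q$ implies $\alpha(p)+k\leq\beta(q)$.
Neither map changes which elements of $T_i$ are at most the $i$-th coordinate of a point.
So they change none of the ranks in (F1)--(F3), and $h(p,q)=h_0(\alpha(p),\beta(q))$ is a formal $k$-interleaving.
\end{proof}

\paragraph{Rigid boxes}
Let $t\leq m$ be a power of two.
A \emph{box} of side $t$ is a subset of the grid of the form $\prod_{j=1}^{2d}\{tu_j,\dots,tu_j+t\}$ with integers $u_j$, so neighboring boxes share a face.
We write it as $Z=[a,\tilde a]\times[b,\tilde b]$ with $a,\tilde a\in X$ and $b,\tilde b\in Y$.
It is \emph{rigid} if all its points are valid and
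\begin{equation}\label{eq:rigid}
\mu_M([a,\tilde a]\times[b-k,\tilde b+k])=\mu_N([a-k,\tilde a+k]\times[b,\tilde b])=0 .
\end{equation}

\begin{lemma}\label{lem:rigid}
A function on a rigid box $Z$ satisfies the inequalities of all edges in $Z$ if and only if it differs by a constant from $h_Z(p,q)=r_M(p,b)+r_N(a,q)$.
\end{lemma}
\begin{proof}
Let $a\leq p\leq\tilde p\leq\tilde a$.
By Lemma~\ref{lem:mu} and \eqref{eq:rigid}, the difference $r_M(\tilde p,s)-r_M(p,s)$ is the same for all $s\in[b-k,\tilde b+k]$.
So within $Z$, both bounds in (F1) equal $r_M(\tilde p,b)-r_M(p,b)$.
In the same way, both bounds in (F2) equal $r_N(a,q)-r_N(a,\tilde q)$.
The claim follows because $Z$ is connected.
\end{proof}

\begin{lemma}\label{lem:boxes}
Over all side lengths, $O((k+1)n^{2d-1})$ boxes contain a valid point and are not rigid.
\end{lemma}
\begin{proof}
Fix the side $t$.
First consider a box with both valid and invalid points.
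There is an axis $i$ with $a_i+k\leq\tilde b_i$ and $\tilde a_i+k>b_i$.
In the plane of the two $i$-th coordinates, each antidiagonal of squares contains at most one square with this property.
Indeed, the second inequality for one square contradicts the first for all later squares.
So there are at most $2d(m/t)^{2d-1}$ such boxes.

Next we count the boxes that violate \eqref{eq:rigid}.
Group the cubes of side $t$ in $X$ into at most $d(m/t)^{d-1}$ diagonals, along which the top corner of each cube is the bottom corner of the next.
Do the same in $Y$.
Fix one diagonal in $X$ and one in $Y$, and let $b^0<b^1<\cdots$ be the corners along the second.
Every coordinate increases by at least one in each step, so $b^{l+1}+k\leq b^{l+2k+1}-k$.
Thus the intervals $[b^l-k,b^{l+1}+k]$ with $l$ in a fixed residue class modulo $2k+1$ follow one another along a chain.
By Lemma~\ref{lem:mu}, the values of $\mu_M$ in \eqref{eq:rigid} sum to at most $n$ for each residue class.
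Hence at most $(2k+1)n$ boxes from this pair of diagonals have $\mu_M\neq0$.
Exchanging the roles of $X$ and $Y$ gives the same bound for $\mu_N$.

In total we have $O((m/t)^{2d-1}+(k+1)n(m/t)^{2d-2})$ boxes of side $t$.
Since $d\geq2$, the sum over $t$ is geometric.
\end{proof}

\begin{theorem}\label{thm:decide}
For integer grades and an integer $k\geq0$, we can decide if a formal $k$-interleaving exists in time $\tilde O((k+1)n^{2d-1})$.
\end{theorem}
\begin{proof}
We build the structure of Lemma~\ref{lem:oracle} for $M$ and $N$, and check (F3) on $X$ with $O(n^d)$ queries.
By Lemma~\ref{lem:finite}, it remains to decide the grid system.

Starting from the whole grid, we discard a box without valid points, keep it as a \emph{leaf} if it is rigid or has side $1$, and otherwise split it into $4^d$ boxes.
Each decision takes $O(1)$ queries.
By Lemma~\ref{lem:boxes}, there are $O((k+1)n^{2d-1})$ leaves.
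Every edge lies in a leaf, and every point lies in at most $4^d$ leaves, which we find by descending the tree.

The \emph{reduced system} has an unknown $h(v)$ for each valid corner $v$ of a leaf.
It contains the inequalities of all edges in the non-rigid leaves.
In addition, for each rigid leaf $Z$ with bottom corner $z$ and each unknown $h(v)$ with $v\in Z$, it contains the equation
\[h(v)-h(z)=h_Z(v)-h_Z(z).\]
These are $O((k+1)n^{2d-1})$ difference constraints with integer bounds of size $O(n)$.

By Lemma~\ref{lem:rigid}, a solution of the grid system solves the reduced system.
Conversely, take a solution of the reduced system, and extend it to each rigid leaf $Z$ as $h_Z$ plus the appropriate constant.
This agrees with the given values by the equations above.
If two rigid leaves meet, their intersection is a face of the smaller one.
On this face the two extensions differ by a constant, by Lemma~\ref{lem:rigid}.
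They agree at a corner of the face, so they agree on all of it.
The extension is thus well defined, and it satisfies the inequalities of every edge.

Finally, we decide the reduced system by Theorem~\ref{thm:sssp}.
\end{proof}

\section{Computing the bounds}

\paragraph{Searching through the candidates}

\begin{theorem}\label{thm:main}
For $0<\eta\leq1$, we can compute in deterministic time $\tilde O(n^{2d-1}/\eta)$ a number $\lambda\in[0,\infty]$ with
\[\frac{\dS(M,N)}{1+\eta}\leq\lambda\leq\dI(M,N).\]
\end{theorem}
\begin{proof}
We first describe a test for a given $\eps\geq0$ with two properties:
it accepts if $\dI(M,N)\leq\eps$, and if it accepts, then $\dS(M,N)\leq(1+\eta)\eps$.

For $\eps>0$, let $k=\lceil2/\eta\rceil$ and $\delta=\eps/k$.
Accept if $M^{(\delta)}$ and $N^{(\delta)}$ have a formal $\eps$-interleaving.
After scaling by $1/\delta$, Theorem~\ref{thm:decide} decides this in time $\tilde O(n^{2d-1}/\eta)$.
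If $\dI(M,N)\leq\eps$, then the rounded modules are $\eps$-interleaved, and the test accepts by Lemma~\ref{lem:formal}.
If the test accepts, then Lemma~\ref{lem:formal} and Theorem~\ref{thm:metric} give
\[\dS(M,N)\leq\dS(M,M^{(\delta)})+\eps+\dS(N^{(\delta)},N)\leq\eps+2\delta\leq(1+\eta)\eps .\]

For $\eps=0$, apply to both modules an increasing homeomorphism of each axis that makes all grades integral.
This affects neither isomorphism nor equality of rank invariants.
Then use Theorem~\ref{thm:decide} with $k=0$.
Both properties follow from Lemma~\ref{lem:formal} and Lemma~\ref{lem:basic}\,(iii).

Let $0=\eps_0<\dots<\eps_s$ be the $O(n^2)$ candidate values of Lemma~\ref{lem:candidates}.
If the test accepts $\eps_0$, return $0$.
Otherwise, if it rejects $\eps_s$, then $\dI=\infty$ and we return $\infty$.
In the remaining case, bisection finds an index $j$ such that $\eps_j$ is rejected and $\eps_{j+1}$ is accepted.
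This takes $O(\log n)$ tests and does not require the test to be monotone.
Return $\lambda=\eps_{j+1}$.
The rejection shows $\dI>\eps_j$, so $\dI\geq\lambda$ by Lemma~\ref{lem:candidates}.
The acceptance shows $\dS\leq(1+\eta)\lambda$.
\end{proof}

\begin{corollary}\label{cor:main}
For $0<\eta\leq1$, we can compute in time $\tilde O(n^{2d-1}/\eta)$ a number $\lambda$ with
\[\frac{\dM(M,N)}{3+\eta}\leq\frac{\dP(M,N)}{3+\eta}\leq\lambda\leq\dI(M,N).\]
For $s$ modules of size at most $n$, we can compute an extended pseudometric on them that obeys the same bounds in time $\tilde O(s^2n^{2d-1}/\eta+s^3)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eta/3$, and use Theorem~\ref{thm:metric}.
For the second claim, weight the complete graph on the modules by the numbers $\lambda$ and take shortest path distances.
These are at most $\lambda\leq\dI$.
They are at least $\dP/(3+\eta)$, because $\dP$ satisfies the triangle inequality.
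\end{proof}

\paragraph{The splitting distance on a grid}

\begin{theorem}\label{thm:grid}
Let $m\geq1$ be an integer.
If all grades lie in $\{0,\dots,m\}^d$, we can find the least integer $k$ for which a $k$-splitting exists, or conclude that $\dS(M,N)=\infty$, in time $\tilde O(n^{2d-1}+m^{2d})$.
If all grades lie in $[0,L]^d$, we can compute $\dS(M,N)$ up to an additive error of $3L/m$ in the same time.
\end{theorem}
\begin{proof}
If $\dim M_\infty\neq\dim N_\infty$, then \eqref{eq:erosion} fails for every $\eps$, and $\dS=\infty$.
Otherwise, any isomorphism $M_\infty\cong N_\infty$ gives an $m$-interleaving, because $M_{p+m}=M_\infty$ and $N_{p+m}=N_\infty$ for $p\geq0$.
So we can use binary search over $k\in\{0,\dots,m\}$.

Fix $k$, and let $\Lambda=(\{-k,\dots,m+k\}\cup\{\pm\infty\})^d$.
Define $\pi\colon\oR^d\to\Lambda$ by rounding each coordinate down, and then replacing values below $-k$ by $-\infty$ and values above $m+k$ by $\infty$.
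The map $\pi$ preserves all relations $p+c\leq q$ with an integer $c\geq0$.
So, keeping signs fixed, it preserves $D_k$ and the order on signed points.
It also leaves the two ranks in (S1) unchanged.
Hence a $k$-splitting exists if and only if one exists on the signed points over $\Lambda$.

On these signed points, the order is generated by three kinds of steps:
raising one coordinate to its next value, passing from $(p,-1)$ to $(p,1)$, and passing from $(p,1)$ to $(\pi(p+2k),-1)$.
Use (S1) to eliminate $\psi$, and add one unknown that represents zero.
Then (S2) and (S3) become $O(m^{2d})$ difference constraints on $\phi$.
We set them up by Lemma~\ref{lem:oracle} and decide them by Theorem~\ref{thm:sssp}.

The least $k$ satisfies $k-1\leq\dS\leq k$.
For the second claim, round the grades with $\delta=L/m$.
By Theorem~\ref{thm:metric}, this changes $\dS$ by at most $2\delta$.
\end{proof}

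By Lemma~\ref{lem:basic}, the least such $k$ is itself an extended pseudometric on modules with integer grades.

\section{Lower bounds}

\paragraph{The path distance is hard}

\begin{theorem}\label{thm:hard}
Let $d=2$.
For every fixed $\eta>0$, it is NP-hard to approximate $\dP$ within a factor $n^{1-\eta}$.
Moreover, there are pairs of modules of arbitrarily large size $n$ with $\dM\leq1$ and $\dP=\Omega(n)$.
\end{theorem}
\begin{proof}
Take a CNF formula with variables $x_1,\dots,x_a$ and $b$ clauses, where no variable occurs twice in a clause.
Let $\Gamma\geq2$ be an integer.
Put $c_i=(4\Gamma i,4\Gamma i)$, $L=4\Gamma(a+1)$ and $K=L+2\Gamma$.

For each clause we define a \emph{track}, an increasing sequence of integer points from $(0,0)$ to $(L,L)$.
It follows the diagonal in unit steps, with one exception for each literal.
For a literal $x_i$, it moves in unit steps from $c_i-(\Gamma,\Gamma)$ up to $c_i-(\Gamma,0)$ and then \emph{jumps} to $c_i$.
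For a literal $\bar x_i$, it moves right from $c_i-(\Gamma,\Gamma)$ to $c_i-(0,\Gamma)$ and then jumps to $c_i$.

Let $H(u,v)$ be the module with one generator at $u$, killed by one relation at $v$.
Let $C$ be the direct sum of
\begin{itemize}
\item $H(u,K+j\Gamma)$ for $j=1,\dots,b$ and all points $u$ on the $j$-th track;
\item $H(0,y)$ and $H(L,y)$ for all integers $y\in[K,K+b\Gamma]$, called the \emph{left} and the \emph{right column}.
\end{itemize}
Put $M=C\oplus H(0,K)$ and $N=C\oplus H(L,K)$.
Then $n=O(\Gamma ab)$.
For a path $\gamma$, let $t(u)$ be the least $s$ with $\gamma(s)\geq u$.
The function $t$ is monotone and $1$-Lipschitz in the maximum norm, and $H(u,v)^\gamma$ is the bar $[t(u),t(v))$.

A path defines an assignment: $x_i$ is true if $\gamma$ passes strictly above $c_i$.
If $x_i$ is false, then $t(c_i-(\Gamma,0))=t(c_i)$.
If $x_i$ is true, then $t(c_i-(0,\Gamma))=t(c_i)$.
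Suppose that the assignment falsifies the $j$-th clause.
Then all jumps on the $j$-th track take zero time.
Start at the extra summand of $M$, go up the left column, along this track and down the right column, and end at the extra summand of $N$.
Consecutive bars in this sequence differ by at most $1$ in each endpoint.
Match the copy in $M$ of each bar of the sequence to the copy in $N$ of the next one, and match all other bars to their own copies.
This shows $\dB(M^\gamma,N^\gamma)\leq1$.
In particular, $\dP\leq1$ if the formula is unsatisfiable.

Now take a satisfying assignment.
Let $\gamma$ have velocity $(1,1)$ on the following pieces:
the diagonal before $(0,0)$ and after $(L,L)$;
the segment from $c_i-(\Gamma,0)$ to $c_i+(0,\Gamma)$ if $x_i$ is true;
and the segment from $c_i-(0,\Gamma)$ to $c_i+(\Gamma,0)$ if $x_i$ is false.
Join these pieces by straight segments, traversed fast enough to obtain a path.
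The jump of every true literal takes time $\Gamma$.
Choose one such jump on each track.
Call a bar \emph{left} if it is born at $t(0)$ or comes before the chosen jump of its track, and \emph{right} otherwise.
A left bar and a right bar differ by at least $\Gamma$ in their deaths if they come from different tracks, and in their births in all other cases.
All bars have length at least $2\Gamma$, and $M^\gamma$ has one more left bar than $N^\gamma$.
Hence $\dP\geq\Gamma$.

Choosing $\Gamma$ to be a sufficiently large fixed power of $ab$ proves the first claim.
For the second, use the formula $x_1\wedge\bar x_2\wedge x_3$, for which $n=O(\Gamma)$.
It is satisfiable, so $\dP\geq\Gamma$.
A line that passes strictly above $c_1$ and $c_3$ also passes strictly above $c_2$.
So no line defines a satisfying assignment, and $\dM\leq1$.
\end{proof}

\paragraph{The number of rank queries}
The algorithm of Theorem~\ref{thm:main} accesses the matrices only through rank queries.
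For such algorithms, its exponent cannot be improved.

\begin{proposition}\label{prop:queries}
Let $F$ be infinite and let $c>0$.
Consider an algorithm that knows the grades, but otherwise accesses $M$ and $N$ only by querying their rank invariants.
If it returns a number $\lambda$ with $c\,\dM\leq\lambda\leq\dI$ with probability at least $2/3$, then it needs $\Omega(n^{2d-1})$ queries in the worst case.
\end{proposition}
\begin{proof}
Let $e_1,\dots,e_d$ be the unit vectors.
Take $da$ generators with grades $je_i$ and $da$ relations with grades $a+je_i$, for $1\leq j\leq a$ and $1\leq i\leq d$.
Every $da\times da$ matrix $A$ is then a presentation.
For $p,s\in\{0,\dots,a\}^d$, let $A[p,s]$ consist of the rows whose grade is not at most $p$ and the columns whose grade is at most $a+s$.
Writing $|p|=\sum_ip_i$, we have
\[r(p,a+s)=|p|+\rank A[p,s]-\rank A[0,s].\]
Every query is either independent of $A$ or equivalent to one of these.

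The matrix $A[p,s]$ is square when $|p|+|s|=da$.
This is the most frequent value of $|p|+|s|$, so there are $\Omega(a^{2d-1})$ pairs with $p\neq0$ for which $A[p,s]$ is square and nonempty.
Distinct minors of a matrix of indeterminates are coprime irreducible polynomials of degree at most one in each entry.
Since $F$ is infinite, there is thus for each such pair a matrix in which $\det A[p,s]$ is the only vanishing minor.
Let $N_{p,s}$ be the module it presents, and let $M$ be presented by a matrix with no vanishing minor.

The rank invariants of $M$ and $N_{p,s}$ differ exactly on the queries equivalent to $(p,a+s)$.
These include $(p,a+s+\frac12)$, so the line through these two points shows $\dM(M,N_{p,s})>0$.
The algorithm must therefore return $0$ on $(M,M)$ and a positive number on $(M,N_{p,s})$.
Each query detects at most one of the modules $N_{p,s}$.
This is an unstructured search among $\Omega(n^{2d-1})$ items.
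\end{proof}

\section{Conclusion.}

To match the discriminative power of the matching distance up to a constant factor, one does not need to search the space of lines.
One system of difference constraints controls the barcodes along all monotone paths, and it can be decided in time close to the number of rank queries that the task requires.

Several questions remain.
The first is whether the factor $3$ can be brought close to $1$ at a similar cost.
The second concerns the splitting distance, which we compute only up to an additive error: we do not know whether it can be approximated within a constant factor in time polynomial in $n$ alone.
The third is memory.
Our bound on the space is the same as our bound on the time, whereas the algorithm of~\cite{bk} needs only $O(n^2)$ space.
Finally, we have not implemented the method.
When the coordinates have small spread and an additive error is acceptable, sampling lines remains a cheap way to estimate $\dM$.
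The gain from $\dS$ in that setting is its greater discriminative power, and it would be interesting to see how large this gain is on real data.

\begin{thebibliography}{99}
\small
\bibitem{bapat} A.~Bapat, R.~Brooks, C.~Hacker, C.~Landi, B.~I. Mahler, E.~R. Stephenson. Computing the matching distance of 2-parameter persistence modules from critical values. arXiv:2210.12868.
\bibitem{bl} U.~Bauer, M.~Lesnick. Induced matchings and the algebraic stability of persistence barcodes. \emph{J. Comput. Geom.} 6(2), 2015.
\bibitem{bnw} A.~Bernstein, D.~Nanongkai, C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. \emph{FOCS}, 2022.
\bibitem{biasotti} S.~Biasotti, A.~Cerri, P.~Frosini, D.~Giorgi. A new algorithm for computing the 2-dimensional matching distance between size functions. \emph{Pattern Recognit. Lett.} 32, 2011.
\bibitem{bbk} H.~B. Bjerkevik, M.~B. Botnan, M.~Kerber. Computing the interleaving distance is NP-hard. \emph{Found. Comput. Math.} 20, 2020.
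\bibitem{bk} H.~B. Bjerkevik, M.~Kerber. Asymptotic improvements on the exact matching distance for 2-parameter persistence. arXiv:2111.10303.
\bibitem{blo} M.~B. Botnan, V.~Lebovici, S.~Oudot. On rectangle-decomposable 2-parameter persistence modules. arXiv:2002.08894.
\bibitem{boos} M.~B. Botnan, S.~Oppermann, S.~Oudot, L.~Scoccola. On the bottleneck stability of rank decompositions of multi-parameter persistence modules. arXiv:2208.00300.
\bibitem{cz} G.~Carlsson, A.~Zomorodian. The theory of multidimensional persistence. \emph{Discrete Comput. Geom.} 42, 2009.
\bibitem{cerri} A.~Cerri, B.~Di~Fabio, M.~Ferri, P.~Frosini, C.~Landi. Betti numbers in multidimensional persistent homology are stable functions. \emph{Math. Methods Appl. Sci.} 36, 2013.
\bibitem{chazelle} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.} 17, 1988.
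\bibitem{cdmw} N.~Clause, T.~K. Dey, F.~M\'emoli, B.~Wang. Meta-diagrams for 2-parameter persistence. arXiv:2303.08270.
\bibitem{ceh} D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.} 37, 2007.
\bibitem{hjs} B.~Haeupler, Y.~Jiang, T.~Saranurak. Deterministic negative-weight shortest paths in nearly linear time via path covers. arXiv:2511.08551.
\bibitem{klo} M.~Kerber, M.~Lesnick, S.~Oudot. Exact computation of the matching distance on 2-parameter persistence modules. \emph{SoCG}, 2019.
\bibitem{kn} M.~Kerber, A.~Nigmetov. Efficient approximation of the matching distance for 2-parameter persistence. \emph{SoCG}, 2020.
\bibitem{knuth} D.~E. Knuth. The sandwich theorem. \emph{Electron. J. Combin.} 1, 1994.
\bibitem{laczkovich} M.~Laczkovich. Uniformly spread discrete sets in $\R^d$. \emph{J. London Math. Soc.} 46, 1992.
\bibitem{landi} C.~Landi. The rank invariant stability via interleavings. In \emph{Research in Computational Topology}, Springer, 2018.
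\bibitem{lesnick} M.~Lesnick. The theory of the interleaving distance on multidimensional persistence modules. \emph{Found. Comput. Math.} 15, 2015.
\bibitem{lw} M.~Lesnick, M.~Wright. Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology. arXiv:1902.05708.
\bibitem{li} J.~Li. Deterministic padded decompositions and negative-weight shortest paths. arXiv:2511.07859.
\bibitem{md} N.~S. Mendelsohn, A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canad. J. Math.} 10, 1958.
\bibitem{mn} G.~L. Miller, J.~Naor. Flow in planar graphs with multiple sources and sinks. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{patel} A.~Patel. Generalized persistence diagrams. \emph{J. Appl. Comput. Topol.} 1, 2018.
\bibitem{puuska} V.~Puuska. Erosion distance for generalized persistence modules. arXiv:1710.01577.
\bibitem{scm} X.~Sun, R.~Corbet, C.~Marr. Path representations in multiparameter persistent homology. arXiv:2507.23762.
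\end{thebibliography}

\end{document}
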